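# A short proof of compound Poisson bounds for the Markov binomial law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given for the theorem of Čekanavičius and Vellaisamy on compound Poisson approximation to the Markov binomial distribution. The spectral decomposition is replaced by one telescoping identity, and smoothness is obtained from tosses of a fair coin. The total variation, local and Wasserstein norms are treated simultaneously, under slightly weaker assumptions. The same identity also gives the signed compound Poisson and second order estimates.

## 1. Introduction

Compound Poisson (CP) laws have served as approximations to the Markov binomial (MB) distribution since the work of Koopman [9] and Dobrushin [6]. For an arbitrary initial distribution, Čekanavičius and Vellaisamy [4, Theorem 3.1] bounded the error in three norms. Their proof expands the two eigenvalues of a transfer matrix, and the corresponding weights, into series of measures.

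Our purpose is to prove this theorem without computing eigenvalues. After adding a small correction to the MB distribution, we can compare it with the CP law one step at a time, as if the summands were independent. The whole argument consists of Lemmas 4.1–4.3 and Section 5.1, and it uses no result from the literature. Two further lemmas give the remaining upper bounds of [4].

All measures are finite signed measures on $\mathbb Z$, and products, inverses and exponentials refer to convolution. Let $I_k$ be the unit mass at $k$, $I=I_0$ and $\Delta=I_1-I$. The total variation, local and Wasserstein norms are
$$
\|M\|=\sum_k|M\{k\}|,\qquad \|M\|_\infty=\sup_k|M\{k\}|,\qquad \|M\|_{\rm W}=\sum_k|M\{(-\infty,k]\}|.
$$
Summing the differences $\Delta M\{k\}=M\{k-1\}-M\{k\}$ gives $\|M\|_\infty\le\|\Delta M\|$ and $\|\Delta M\|_{\rm W}=\|M\|$. Hence all three norms are controlled by the cases $s=-1,0,1$ of
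$$
\|M\|_{(-1)}=\|M\|_{\rm W},\qquad \|M\|_{(s)}=\|\Delta^sM\|\quad(s\ge0).
$$
The letter $C$ denotes positive constants that depend at most on the order ($j$ or $s$) of the difference considered. We write $M=O(\varepsilon\Delta^i)$ if $M=\Delta^iM'$ with $\|M'\|\le C\varepsilon$. In that case, for $i\ge1$ and any measure $L$,
$$
\|ML\|_{(s)}\le C\varepsilon\,\|\Delta^{s+i}L\|\qquad(s\ge-1).\tag{1}
$$

Let $\xi_0,\xi_1,\dots$ be a Markov chain on $\{0,1\}$ with $\mathrm P(\xi_0=1)=p_0\in[0,1]$ and
$$
\mathrm P(\xi_i=1\mid\xi_{i-1}=1)=p=1-q,\qquad \mathrm P(\xi_i=1\mid\xi_{i-1}=0)=\bar q,\qquad p,\bar q\in(0,1).
$$
The MB distribution $F_n$ is the law of $S_n=\xi_1+\dots+\xi_n$. We set $S_0=0$ and $F_0=I$, and $n\ge1$ throughout. Put
$$
r=p-\bar q,\qquad \pi=\frac{\bar q}{q+\bar q},\qquad \bar\pi=1-\pi,\qquad \omega_k=(1+k\bar q)^{-1/2},
$$
$$
\gamma_1=\bar q\bar\pi,\qquad \varkappa_2=p_0p\bar\pi,\qquad \lambda=n-p_0,\qquad C_1=\ln\tfrac{30}{19}.
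$$
The approximation is built from the geometric distribution $G=qI_1(I-pI_1)^{-1}$:
$$
Y=G-I=\Delta(I-pI_1)^{-1},\qquad H=I+\varkappa_2Y,\qquad D_1^t=\exp\{t\gamma_1Y\}.
$$
Observe that $\|Y\|\le2$ and $\pi(1-r)=\bar q$. If $p\le1/2$, then $Y=O(\Delta)$ and $\pi\le2\bar q$.

## 2. Known results

For a stationary chain and $p\le 1/2$, Serfozo's estimate [14] gives a total variation error of order $\bar q+n\bar q^2$. Čekanavičius and Mikalauskas [3] allowed any $p_0$ and obtained a bound that does not grow with $n$. For $p$ bounded away from $1$, they showed that
$$
\|F_n-D_1^n\|\le C\max(p_0,\bar q)\min\Big(1,\frac1{\sqrt{n\bar q}}\Big)+C\min(\bar q,n\bar q^2)+Ce^{-Cn}.
$$
In [4] the first term was reduced by using $HD_1^\lambda$, and local and Wasserstein estimates were added.

The proof in [4] starts from a decomposition $F_n=\Lambda_1^nW_1+\Lambda_2^nW_2$, where $\Lambda_1,\Lambda_2$ are the roots of
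$$
\chi(\Lambda)=\Lambda^2-\big((1-\bar q)I+pI_1\big)\Lambda+rI_1.
$$
These four measures involve the square root of the discriminant, which is expanded in a binomial series. The measure $\ln\Lambda_1$ is then expanded as well. Numerical control of these series, together with quoted smoothing inequalities with explicit constants, shows that $\Lambda_1^n$ behaves like a CP law. Later work, such as [2, 5], relies on the same scheme.

Stein's method has also been applied to Markov chains [1, 7, 15]. Those papers use other approximating laws and do not contain the estimates considered here.

Several of our tools are classical. Telescoping sums of convolutions go back to Lindeberg and, in Poisson approximation, to Le Cam [10]. Adding a correction that depends on the present state is in the spirit of Gordin's martingale approximation [8]. Lemma 4.2 uses the Bernoulli part decomposition of Kolmogorov and McDonald [11]. For first differences, a related bound was proved by coupling in [15, Lemma 2.1]. Passing between norms by means of differences is standard; see [2, 12]. What we add is the identity of Lemma 4.1 and its use in place of the spectral decomposition.

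## 3. The main results

### 3.1. Compound Poisson approximation

The following is Theorem 3.1 of [4], except that the last two estimates were obtained there only for $\bar q\le1/30$.

**Theorem 3.1.** *Let $p\le1/2$. Then*
$$
\|F_n-HD_1^\lambda\|\le C\bar q(p+\bar q)\min\Big(1,\frac1{\sqrt{n\bar q}}\Big)+C\min(\bar q,n\bar q^2)+C(p+\bar q)e^{-C_1n}.\tag{2}
$$
*If also $\bar q\le1/2$, then*
$$
\|F_n-HD_1^\lambda\|_\infty\le C\bar q(p+\bar q)\min\Big(1,\frac1{n\bar q}\Big)+C\min\Big(\sqrt{\frac{\bar q}n},\,n\bar q^2\Big)+C(p+\bar q)e^{-C_1n},\tag{3}
$$
$$
\|F_n-HD_1^\lambda\|_{\rm W}\le C\bar q(p+\bar q)+C\min\big(\bar q\sqrt{n\bar q},\,n\bar q^2\big)+C(p+\bar q)e^{-C_1n}.\tag{4}
$$

We shall prove that, for $p,\bar q\le1/2$ and every $s\ge-1$,
$$
\|F_n-HD_1^\lambda\|_{(s)}\le C\big\{\bar q(p+\bar q)\,\omega_n^{s+1}+n\bar q^2\omega_n^{s+2}+(p+\bar q)e^{-C_1n}\big\}.\tag{5}
$$
Since $\omega_n\le\min(1,(n\bar q)^{-1/2})$, the choices $s=0,1,-1$ give (2), (3) and (4), respectively.

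### 3.2. Signed compound Poisson approximations

This subsection is not needed for Theorem 3.1. Set
$$
x_1=\bar\pi,\qquad x_2=-\pi(x_1^2+px_1),\qquad x_3=-\pi(2x_1x_2+px_2+px_1^2).\tag{6}
$$
Let $\gamma_i$ be the coefficient of $y^i$ in $\ln(1+\bar q(x_1y+x_2y^2+x_3y^3))$. Then $\gamma_1$ is as before, and
$$
\gamma_2=\bar qx_2-\gamma_1^2/2,\qquad \gamma_3=\bar qx_3-\bar q\gamma_1x_2+\gamma_1^3/3.
$$
Finally, put
$$
\varkappa_1=-\pi\bar\pi r-p_0\gamma_1,\qquad D_m=\exp\{\gamma_1Y+\dots+\gamma_mY^m\}\quad(m=2,3).
$$
These are the constants and measures of [4], where $\bar qx_i$ is denoted by $a_i$. Note that $|x_2|+|x_3|\le C\bar q$ and $|\gamma_2|+|\gamma_3|\le C\bar q^2$ when $p\le1/2$.

**Theorem 3.2.** *Let $p\le1/2$ and $\bar q\le1/30$. For $m=2,3$ and $s\ge-1$,*
$$
\|F_n-He^{\varkappa_1Y}D_m^n\|_{(s)}\le C(p+\bar q)\big\{\bar q\,\omega_n^{s+m-1}+e^{-C_1n}\big\}.
$$

**Corollary 3.1.** *Under the same conditions,*
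$$
\|F_n-HD_1^\lambda(I+n\gamma_2Y^2)\|_{(s)}\le C\big\{\bar q^2\omega_n^{s}+p\bar q\,\omega_n^{s+1}+(p+\bar q)e^{-C_1n}\big\},\tag{7}
$$
$$
\|F_n-He^{\varkappa_1Y}D_2^n(I+n\gamma_3Y^3)\|_{(s)}\le C(p+\bar q)\big\{\bar q\,\omega_n^{s+2}+e^{-C_1n}\big\}.\tag{8}
$$
*For $s=0$, estimate (7) requires only $p\le1/2$.*

**Remark 3.1.** With $s=0,\pm1$, Theorem 3.2 gives Theorems 3.3 and 3.5 of [4], and Corollary 3.1 gives Theorems 3.2 and 3.4 of [4]. The lower bounds and sharp constants in [4] are deduced there from (7), (8) and properties of the approximating measures alone. We do not revisit them.

## 4. Auxiliary results

Introduce the non-negative measures
$$
U_k\{i\}=\mathrm P(S_k=i,\ \xi_k=1),\qquad V_k\{i\}=\mathrm P(S_k=i,\ \xi_{k+1}=1).
$$
Then $U_0=p_0I$, and one step of the chain gives
$$
V_k=\bar qF_k+rU_k,\qquad U_{k+1}=I_1V_k,\qquad F_{k+1}=F_k+\Delta V_k.\tag{9}
$$

**Lemma 4.1.** *For any invertible measure $A$, put $Q=(I-A^{-1})/\bar q$ and $R=\Delta-(A-rI_1)Q$. Then*
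$$
F_n+rQU_n=(I+p_0rQ)A^n+R\sum_{k=0}^{n-1}A^{n-1-k}V_k.\tag{10}
$$

**Proof.** Let $\Psi_k=F_k+rQU_k$. By (9) and the relation $A=I+\bar qAQ$,
$$
\Psi_{k+1}=F_k+(\Delta+rI_1Q)V_k,\qquad A\Psi_k=F_k+AQV_k.
$$
Thus $\Psi_{k+1}=A\Psi_k+RV_k$. Iterating from $\Psi_0=I+p_0rQ$ gives (10). ∎

One can check that $\bar qAR=-\chi(A)$. So (10) allows us to work with an approximate root of $\chi$, without finding the exact ones.

**Lemma 4.2.** *Let $p,\bar q\le1/2$. For all integers $j,k\ge0$,*
$$
\|\Delta^jF_k\|\le C\omega_k^j,\qquad \|\Delta^jD_1^k\|\le C\omega_k^j.
$$

**Proof.** We may assume $j\ge1$. Let $B=(I+I_1)/2$. By unimodality, $\|\Delta B^m\|=2\max_iB^m\{i\}\le C(m+1)^{-1/2}$. Therefore
$$
\|\Delta^jB^m\|\le\|\Delta B^{\lfloor m/j\rfloor}\|^j\le C(m+1)^{-j/2}.
$$
If $N$ is binomial with parameters $l$ and $c$, the binomial theorem gives
$$
\mathrm E(N+1)^{-j}\le\mathrm E\frac{j!}{(N+1)\cdots(N+j)}\le\frac{j!}{c^j(l+1)^j}.
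$$
By the Cauchy–Schwarz inequality,
$$
\mathrm E\|\Delta^jB^N\|\le C\min\big(1,(c(l+1))^{-j/2}\big).\tag{11}
$$

Take $c=\bar q/4$, and divide the first $3l$ steps of the chain, $l=\lfloor k/3\rfloor$, into blocks of length three. Whatever the state before a block, each of the paths $000$ and $010$ has probability at least $\bar q/8=c/2$. We can therefore generate the chain as follows. Mark each block independently with probability $c$. In a marked block, choose between $000$ and $010$ by tossing a fair coin. In an unmarked block, use the remaining part of the transition law, renormalized.

Both special paths end in $0$, so a coin affects nothing outside its own block. Given everything except the coins, $S_k$ has a shifted $B^N$ distribution, where $N$ is the number of marked blocks. Hence $\|\Delta^jF_k\|\le\mathrm E\|\Delta^jB^N\|$, and (11) gives the first estimate.

For the second, note that $\bar q/2\le\gamma_1\le1/2$. Thus $D_1\{0\}=e^{-\gamma_1}$ and $D_1\{1\}=e^{-\gamma_1}\gamma_1q$ are both at least $c/2$. The same argument applies to the $l=k$ independent summands of $D_1^k$. ∎

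**Lemma 4.3.** *Let $p,\bar q\le1/2$, and suppose that*
$$
\|\Delta^jA^k\|\le C\omega_k^j\qquad\text{for all }j,k\ge0.\tag{12}
$$
*Then*
$$
\|\Delta^jU_n\|\le C\omega_n^j\big(\bar q+|r|e^{-C_1n}\big),\qquad \sum_{k=0}^{n-1}\|\Delta^jA^{n-1-k}V_k\|\le C\omega_n^j\big(n\bar q+|r|\big).\tag{13}
$$

**Proof.** By (9), $V_0=(\bar q+p_0r)I$ and $V_{k+1}=\bar qF_{k+1}+rI_1V_k$, so that
$$
V_k=\bar q\sum_{i=0}^k(rI_1)^iF_{k-i}+p_0r(rI_1)^k.
$$
Letting $\Delta^j$ act on the factor with the larger index, we get $\|\Delta^jA^lF_m\|\le C\omega_{l+m}^j$ from (12) and Lemma 4.2. Also,
$$
\omega_{n-i}\le\sqrt{1+i}\;\omega_n\qquad(0\le i\le n).\tag{14}
$$
Since $|r|\le1/2<e^{-C_1}$, it follows that, for $0\le k<n$,
$$
\|\Delta^jA^{n-1-k}V_k\|\le C\omega_n^j\Big(\bar q\sum_{i=0}^k\frac{(i+2)^{j/2}}{2^i}+|r|\frac{(k+2)^{j/2}}{2^k}\Big)\le C\omega_n^j\big(\bar q+|r|e^{-C_1k}\big).
$$
The case $k=n-1$ is the first estimate, because $U_n=I_1V_{n-1}$. Summation over $k$ gives the second. ∎

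The last two lemmas are used only for the results of Section 3.2. The proof of Lemma 4.4 follows the argument for signed exponents in [4, Lemma 5.4].

**Lemma 4.4.** *Let $p\le1/2$, $\bar q\le1/30$ and $\tau_2,\tau_3\in[0,1]$. Then $A=\exp\{\gamma_1Y+\tau_2\gamma_2Y^2+\tau_3\gamma_3Y^3\}$ satisfies (12).*

**Proof.** We use the known inequality (see [13])
$$
\|Y^ie^{tY}\|\le\sqrt{i!}\;t^{-i/2}\qquad(t>0).\tag{15}
$$
To verify it, put $\rho_l(t)=e^{-t}t^l/l!$, so that $Y^ie^{tY}=\sum_l\rho_l^{(i)}(t)G^l$. Differentiating $\sum_l\rho_l(t+u)\rho_l(t+v)/\rho_l(t)=e^{uv/t}$ at $u=v=0$ gives $\sum_l\rho_l^{(i)}(t)^2/\rho_l(t)=i!/t^i$. The Cauchy–Schwarz inequality then yields (15).

We have $\pi\le1/16$, so (6) gives $|x_2|\le3x_1/32$ and $|x_3|\le0.046x_1$. Hence $|\gamma_2|\le\gamma_1/8$ and $|\gamma_3|\le\gamma_1/20$. For $k\ge1$ and $t=k\gamma_1/2$, we can thus write
$$
A^k=D_1^{k/2}\exp\{tY+2tY^2M\},\qquad \|M\|\le\tfrac18+\tfrac2{20}=\tfrac9{40}.
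$$
By (15), the norm of the second factor is at most
$$
\sum_{i\ge0}(2\|M\|)^i\frac{\sqrt{(2i)!}}{i!}\le\sum_{i\ge0}(4\|M\|)^i\le10.
$$
Finally, $\|\Delta^jD_1^{k/2}\|\le\|\Delta^jD_1^{\lfloor k/2\rfloor}\|\le C\omega_k^j$ by Lemma 4.2. ∎

**Lemma 4.5.** *Let $p,\bar q\le1/2$, and take $A=D_m$, $m=2,3$, in Lemma 4.1. Then $R=O(\bar q(p+\bar q)\Delta^{m+1})$.*

**Proof.** Put $X=AQ=(A-I)/\bar q$. Then
$$
AR=(I-pI_1)(Y-X)-\bar qX(I+X).
$$
Since $(I-pI_1)(I+pY)=qI$, this can be written as
$$
qAR=(q+\bar q)(I-pI_1)\big[x_1Y-X-\pi(X^2+pXY+pX^2Y)\big].\tag{16}
$$
In the exponential series for $A$, every term of degree greater than $m$ in $Y$ contains either three factors $\gamma_i$, or two factors of which one is $\gamma_2$ or $\gamma_3$. Together with the definition of the $\gamma_i$, this gives
$$
X=x_1Y+\dots+x_mY^m+O(\bar q^2\Delta^{m+1}).
$$
Substitute this into the bracket in (16). The coefficients of $Y,\dots,Y^m$ vanish by (6). Each monomial of higher degree contains $\pi$ and at least one of $p,x_2,x_3$. The bracket is therefore $O(\bar q(p+\bar q)\Delta^{m+1})$, and $\|A^{-1}\|\le C$ completes the proof. ∎

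## 5. Proofs

### 5.1. Proof of Theorem 3.1

If $\bar q>1/2$, then (2) is trivial, since $F_n$ and $HD_1^\lambda$ are probability distributions and $\min(\bar q,n\bar q^2)\ge1/4$. It remains to prove (5) for $p,\bar q\le1/2$.

We apply Lemma 4.1 with $A=D_1$. The exponential series gives $D_1^t=I+t\gamma_1Y+O(\bar q^2\Delta^2)$ for $|t|\le1$. Taking $t=-1$, we obtain
$$
Q=\bar\pi Y+O(\bar q\Delta^2)=O(\Delta).\tag{17}
$$
Taking $t=-p_0$, and using $\varkappa_2\le p$ and $\varkappa_2-p_0\gamma_1=p_0r\bar\pi$, we obtain
$$
I+p_0rQ=HD_1^{-p_0}+O(\bar q(p+\bar q)\Delta^2).\tag{18}
$$
Next, $r\bar\pi=p-\pi$ implies $\bar\pi(I-rI_1)=I-pI_1+\pi\Delta$. Since $D_1-I=O(\bar q\Delta)$ and $(I-pI_1)Y=\Delta$,
$$
R=\Delta-\bar\pi(I-rI_1)Y+O(\bar q\Delta^2)=-\pi\Delta Y+O(\bar q\Delta^2)=O(\bar q\Delta^2).
$$
Identity (10) now reads
$$
F_n-HD_1^\lambda=O(|r|\Delta)\,U_n+O(\bar q(p+\bar q)\Delta^2)\,D_1^n+O(\bar q\Delta^2)\sum_{k=0}^{n-1}D_1^{n-1-k}V_k.
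$$
By (1) and Lemmas 4.2 and 4.3,
$$
\|F_n-HD_1^\lambda\|_{(s)}\le C|r|\,\omega_n^{s+1}\big(\bar q+|r|e^{-C_1n}\big)+C\bar q(p+\bar q)\,\omega_n^{s+2}+C\bar q\,\omega_n^{s+2}\big(n\bar q+|r|\big).
$$
As $|r|\le p+\bar q\le1$ and $\omega_n\le1$, this proves (5). ∎

### 5.2. Proof of Theorem 3.2

Take $A=D_m$ and $\Psi_n=F_n+rQU_n$. Since $D_m^{-1}=D_1^{-1}+O(\bar q^2\Delta^2)$, relations (17) and (18) remain valid. From (10) and Lemmas 4.3–4.5, we get
$$
\|\Psi_n-HD_1^{-p_0}D_m^n\|_{(s)}\le C\bar q(p+\bar q)\big\{\omega_n^{s+2}+(n\bar q+1)\omega_n^{s+m+1}\big\}\le C\bar q(p+\bar q)\,\omega_n^{s+m-1}.\tag{19}
$$

The correction $rQU_n$ must now be evaluated more precisely. Put $Z_k=U_k-\pi F_k$. By (9) and $\bar q-\pi=-r\pi$,
$$
Z_{k+1}=rZ_k+\bar\pi\Delta V_k,\qquad Z_0=(p_0-\pi)I.
$$
Iterating this relation, and using (13) and (14), we obtain
$$
\|\Delta^jZ_n\|\le2^{j-n}+\sum_{k=1}^{n}2^{k-n}\|\Delta^{j+1}U_k\|\le C\big(\bar q\,\omega_n^{j+1}+e^{-C_1n}\big).
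$$
Let $\beta=\pi\bar\pi r$, so that $|\beta|\le2\bar q|r|$. By (17),
$$
\Psi_n=\big(I+\beta Y+O(\bar q|r|\Delta^2)\big)F_n+O(|r|\Delta)Z_n.
$$
Multiplying by $e^{-\beta Y}$ and applying (1) and Lemma 4.2, we find
$$
\|e^{-\beta Y}\Psi_n-F_n\|_{(s)}\le C|r|\big(\bar q\,\omega_n^{s+2}+e^{-C_1n}\big).
$$
Since $\|e^{-\beta Y}\|\le C$ and $e^{-\beta Y}D_1^{-p_0}=e^{\varkappa_1Y}$, this estimate and (19) prove the theorem. ∎

### 5.3. Proof of Corollary 3.1

For $m=2,3$, Taylor's formula gives
$$
D_m^n-D_{m-1}^n(I+n\gamma_mY^m)=n^2\gamma_m^2Y^{2m}\int_0^1(1-\tau)D_{m-1}^ne^{\tau n\gamma_mY^m}\,d\tau.
$$
By Lemma 4.4, the $\|\cdot\|_{(s)}$ norm of this measure is at most $Cn^2\bar q^4\omega_n^{s+2m}\le C\bar q^2\omega_n^{s+2m-4}$. For $m=3$, Theorem 3.2 now gives (8). For $m=2$ it gives (7), because replacing $He^{\varkappa_1Y}D_2^n$ by $HD_1^{-p_0}D_2^n$ costs at most $C\bar q|r|\omega_n^{s+1}$.

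Finally, let $s=0$ and $\bar q>1/30$. Then $\gamma_1\ge1/32$, and $n\|Y^2D_1^\lambda\|\le C$, by (15) if $n\ge2$ and trivially if $n=1$. The left-hand side of (7) is therefore bounded by a constant, while $\bar q^2>1/900$. ∎
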